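\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Spl}{\mathrm{Sp}(2n,\R)}
\newcommand{\iCZ}{\mathfrak i_{\mathrm{CZ}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
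\numberwithin{equation}{section}

\title[The range of the product formula]{On the range of the product formula for the Conley--Zehnder index and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a Cayley transform with a spectral parameter and the gluing of linking forms, we determine all possible pairs of Conley--Zehnder index and nullity for a product of two symplectic paths, each given up to conjugation. No nondegeneracy or semisimplicity is assumed. As applications we obtain the optimal product inequalities, the rank distance between two conjugacy classes of the real symplectic group, and a comparison theorem for indefinite quadratic Hamiltonians.
\end{abstract}

\maketitle

\section{Introduction}

Linearizing a Hamiltonian flow along a periodic orbit gives a path $\Phi$ in $\Spl$ starting at the identity. Two numbers attached to this path play the roles of the Morse index and the nullity of a critical point. They are the Conley--Zehnder index $\iCZ(\Phi)$ (see \cite{CZ,RS}) and the dimension of $\Ker(\Phi(1)-\Id)$, and both are invariant under conjugation. Running two linear systems in succession corresponds to multiplying their paths, and the index is not additive under this operation. When $1$ is not an eigenvalue of $A=\Phi(1)$ or of $B=\Psi(1)$, M.~de Gosson, S.~de Gosson and Piccione \cite{GGP} proved the product formula
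\begin{equation}\label{eq:GGP}
\iCZ(\Phi\cdot\Psi)=\iCZ(\Phi)+\iCZ(\Psi)+\tfrac12\sign(M_A+M_B),
\end{equation}
where $M_A=\frac12J(\Id+A)(\Id-A)^{-1}$ is the symplectic Cayley transform. They treated degenerate endpoints by means of an auxiliary symplectic matrix. The correction term is a form of Meyer's signature cocycle \cite{Meyer,GR}. It is also a H\"ormander index, for which formulas without transversality assumptions are now available \cite{ZWZ}.

These formulas evaluate the correction for one pair of matrices, but do not say which corrections occur for factors in given conjugacy classes. Our purpose is to answer this question completely. For any two paths we determine the set
\[
\cR(\Phi,\Psi)=\Big\{\big(\iCZ(\Phi\cdot g\Psi g^{-1}),\ \dim\Ker(AgBg^{-1}-\Id)\big):g\in\Spl\Big\}.
\]
Theorem~\ref{thm:main} describes it by explicit inequalities. They involve the signed Jordan blocks of $A$ and $B$, and the lower and upper index functions $\mu^-_\lambda\le\mu^+_\lambda$ of the two paths, in the sense of Bott and Long \cite{Bott,Long}. For instance, the indices of the nondegenerate products are exactly the integers $c$ with
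\begin{equation}\label{eq:intro}
\max_{|\lambda|=1}\big(\mu_\lambda^+(\Phi)+\mu_\lambda^+(\Psi)\big)-n\ \le\ c\ \le\
\min_{|\lambda|=1}\big(\mu_\lambda^-(\Phi)+\mu_\lambda^-(\Psi)\big)+n.
\end{equation}
Bounds of this kind follow readily from the known formulas. The difficulty is to attain them, and to find the further conditions that govern degenerate products.

The closest results that we know of are those of Kim, Pansu and Wan \cite{KPW1,KPW2}, who found the possible signatures of flat symplectic and unitary bundles over surfaces with boundary. For a pair of pants this is the range of Meyer's cocycle. In their theorems the boundary holonomies are free or, in $\mathrm{Sp}(2,\R)$, of a prescribed type. Here two conjugacy classes are fixed, in any dimension, and the nullity of the product is prescribed too. Analogous problems were solved by Li and Poon \cite{LP} for the inertia of a sum of Hermitian matrices with given spectra, and by Silva \cite{Silva} for the rank of a difference of matrices in given similarity classes. The generic effect of a low rank perturbation on the Jordan form of a symplectic matrix is described by Mehl \cite{Mehl}.

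For the proof we insert a spectral parameter in \eqref{eq:GGP}, so that the correction term becomes a Hermitian form over $\R(z)$. We then reconstruct $g$ from such a form. The reconstruction adapts Nikulin's method of gluing lattices along their discriminant forms \cite{Nikulin}, and combines it with elementary modifications of vector bundles on the projective line.

The paper is organized as follows. Section~\ref{sec:prelim} collects the facts we need on indices, Cayley transforms and linking forms, all of which are known or are variants of known results. In Section~\ref{sec:range} we determine $\cR(\Phi,\Psi)$. In Section~\ref{sec:ineq} we deduce the optimal bounds for the index and for the nullity of a product. Section~\ref{sec:quad} contains the application to quadratic Hamiltonians.

\section{Preliminaries on indices, Cayley transforms and linking forms}\label{sec:prelim}

Let $J$ be the standard complex structure of $\R^{2n}$, with symplectic form $\langle J\cdot,\cdot\rangle$, and let $\U\subset\C$ be the unit circle. We write $n_\pm$ for the numbers of positive and negative squares of a form, and $\sign=n_+-n_-$. The letters $\eps,\eta$ denote signs, $[x]_+=\max(x,0)$, and ``almost all'' means all but finitely many.

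\subsection{The Conley--Zehnder index and the index function}
A \emph{path} is a continuous map $\Phi:[0,1]\to\Spl$ with $\Phi(0)=\Id$. Paths are multiplied pointwise. The index $\iCZ(\Phi)$ is the Maslov index \cite{RS} of the graph of $\Phi$ relative to the diagonal, oriented so that $\tau\mapsto e^{\tau JS}$ has index $\frac12\sign S$ for small symmetric $S$. It depends only on the conjugacy class of $\Phi$ in the universal cover of $\Spl$. It changes sign under inversion, is additive under direct sums, and satisfies $\iCZ(\Phi)+\frac12\dim\Ker(\Phi(1)-\Id)\in\Z$. Formula \eqref{eq:GGP} is \cite[Corollary~3.5]{GGP} in these conventions; the signature has the opposite sign in that paper.

For $s\in\R$ and symplectic $P$, put
\[
C_s(P)=(\Id-P)\big(\tfrac12J(\Id+P)-s(\Id-P)\big)^{-1}.
\]
For a given $P$ this is defined for almost all $s$, and it equals $(M_P-s)^{-1}$ if $M_P$ exists. It represents the graph of $P$ in a standard chart centered at the diagonal. Hence, by the definition of the Maslov index, the number
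\begin{equation}\label{eq:chart}
\iCZ(\Phi)+\tfrac12\sign C_s(\Phi(1))
\end{equation}
is constant under deformations of $\Phi$ that keep $\Phi(1)$ in the domain of $C_s$.

Regard $\C^{2n}$ as a real symplectic space, with the form $\mathrm{Re}\langle J\cdot,\cdot\rangle$.

\begin{defin}
For $\lambda=e^{i\theta}\in\U$ we set
\[
\mu_\lambda(\Phi)=\tfrac12\iCZ\big(\tau\mapsto e^{-i\theta\tau}\Phi(\tau)\big),\qquad
\mu_\lambda^\pm(\Phi)=\mu_\lambda(\Phi)\pm\tfrac12\dim_\C\Ker(\Phi(1)-\lambda),
\]
where the index is computed in real dimension $4n$.
\end{defin}

The loop $e^{2\pi i\tau}$ is unitary with determinant one for the complex structure $J$. It is therefore contractible, and the choice of $\theta$ is immaterial. We have $\mu_1=\iCZ$, and complex conjugation shows that $\mu_{\bar\lambda}=\mu_\lambda$. Up to conventions, $\mu_\lambda^-$ is the $\omega$-index of \cite{Long} at $\omega=\lambda$.

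\subsection{The Cayley transform with a parameter}
Let $R=\R[z,z^{-1}]$ and $K=\R(z)$, with the involution $\bar f(z)=f(z^{-1})$. Hermitian forms are linear in the second variable. For $A\in\Spl$ put
\[
M_A(z)=\tfrac12J(z+A)(z-A)^{-1}=zJ(z-A)^{-1}-\tfrac12J.
\]
Using $A^TJ=JA^{-1}$, one checks that
\[
M_A(z)^T=M_A(z^{-1})=-M_{A^{-1}}(z),\qquad M_A(\infty)=-M_A(0)=\tfrac12J.
\]
In particular $M_A(z)$ is Hermitian over $K$. From now on $\Phi,\Psi$ are paths with endpoints $A,B$, and
\[
\sigma(\lambda)=\mu_\lambda(\Phi)+\mu_\lambda(\Psi),\qquad H(z)=M_A(z)+M_B(z^{-1}).
\]

\begin{prop}\label{prop:twist}
If $\lambda\in\U$ is not an eigenvalue of $A$ or of $B$, then
\[
\iCZ(\Phi\cdot\Psi)=\sigma(\lambda)+\tfrac12\sign H(\lambda),\qquad \rank H(\lambda)=\rank(AB-\Id).
\]
\end{prop}

\begin{proof}
For the first equality, apply \eqref{eq:GGP} to $e^{-i\theta\tau}\Phi(\tau)$ and $e^{i\theta\tau}\Psi(\tau)$, and divide by two. The second follows from the identity
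\begin{equation}\label{eq:factor}
H(z)=zJ(z-A)^{-1}(A-B^{-1})(z-B^{-1})^{-1}.\qedhere
\end{equation}
\end{proof}

\subsection{Linking forms}
A \emph{linking form} is an $R$-module $X$ of finite real dimension with a nondegenerate Hermitian pairing $X\times X\to K/R$. We write $-X$ for the same module with the opposite pairing. A \emph{Lagrangian} is a submodule $\cL$ with $\cL=\cL^\perp$, or equivalently an isotropic submodule of half the dimension.

We recall the classification of linking forms \cite{Milnor,BCP}. Call a set $\{\lambda,\bar\lambda,\lambda^{-1},\bar\lambda^{-1}\}$, with $\lambda\in\C\setminus\{0\}$, a \emph{place}, and let $\cO$ be the completion of $R$ there. A linking form is the orthogonal sum of its parts at the places, and these parts are as follows.
\begin{itemize}
\item If $\lambda\in\U\setminus\{\pm1\}$, the substitution $z=\lambda e^{it}$ identifies $\cO$ with $\C[[t]]$, where $\bar t=t$. The part is an orthogonal sum of \emph{blocks} $\cO e\cong\cO/(t^k)$ with $\langle e,e\rangle=\eps t^{-k}$. We call $k$ the \emph{size} and $\eps$ the \emph{sign} of the block. Replacing $\lambda$ by $\bar\lambda$ reverses the signs of the blocks of odd size.
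\item If $\lambda=\pm1$, the same substitution gives $\cO=\R[[it]]$. Blocks of even size are as above. Those of odd size come in pairs of isotropic cyclic modules in duality. Over $\C[[t]]$ such a pair becomes two blocks of opposite signs, and we count it in this way.
\item If $\lambda\notin\U$, then $\cO$ is a product of two discrete valuation rings exchanged by the involution. The part is a sum $Y\oplus Y^\vee$ of two isotropic modules in duality, one over each factor.
\end{itemize}
The numbers of summands of each kind are complete invariants, and can be prescribed freely.

Let $X_\lambda$ be the generalized $\lambda$-eigenspace of $z$ in $X\otimes\C$. Let $d_k(X,\lambda)$ be the number of its Jordan blocks of size at least $k$. For $\lambda\in\U$, let $N_k^\eps(X,\lambda)$ be the number of blocks of size $k$ and sign $\eps$, and put
\[
y_k^\eps(X,\lambda)=\sum_{j\ge0}N_{k+2j}^\eps(X,\lambda).
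\]
Thus $d_k=y_k^++y_k^-+y_{k+1}^++y_{k+1}^-$, and $\dim X_\lambda=\sum_{k\ge1}d_k$.

A matrix $A\in\Spl$ defines a linking form $X_A$. It is the space $\R^{2n}$, with $z$ acting as $A$ and with $\langle v,v'\rangle=v^TM_A(z)v'$ modulo $R$. The next lemma is the usual computation of splitting numbers (compare \cite{Long}).

\begin{lem}\label{lem:jump}
Let $\lambda\in\U$ and $y_k^\eps=y_k^\eps(X_A,\lambda)$. For small $t\ne0$,
\[
\mu_{\lambda e^{it}}(\Phi)=\mu_\lambda(\Phi)-\tfrac12(y_2^+-y_2^-)-\tfrac12\sgn(t)(y_1^+-y_1^-).
\]
Moreover, the numbers $\mu_\lambda^\pm(\Phi)$ are integers.
\end{lem}

\begin{proof}
Choose $s$ such that $C_s(\bar\lambda A)$ is defined. Then $(M_A(\lambda e^{it})-s)^{-1}$ is analytic at $t=0$. The Gram--Schmidt process over convergent power series brings $M_A(\lambda e^{it})-s$ to the form $\diag(\eps_jt^{-k_j})$ with $k_j\ge0$. The entries with $k_j\ge1$ give the blocks of $X_A$ at $\lambda$, because subtracting $s$ does not change the pairing modulo $\C[[t]]$. From $0$ to $t$, the signature of the inverse matrix changes by $\sum_{k_j\ge1}\sgn(\eps_jt^{k_j})$, and the formula follows from \eqref{eq:chart}. It shows that $\mu_\lambda^\pm$ modulo $\Z$ is locally constant in $\lambda$, and we know that $\mu_1^\pm\in\Z$.
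\end{proof}

\subsection{Hermitian spaces and lattices}
Let $(E,h)$ be a nondegenerate Hermitian space over $K$. Evaluating a Gram matrix gives a nondegenerate complex Hermitian form $E(\lambda)$ for almost all $\lambda\in\U$.

\begin{lem}\label{lem:witt}
If $\dim E\ge2$ and $E(\lambda)$ is indefinite for almost all $\lambda\in\U$, then $E$ splits off a hyperbolic plane.
\end{lem}

\begin{proof}
Put $x=z+z^{-1}$ and diagonalize $h$, with entries $h_j\in\R(x)$. Over $\R(x)$, the quadratic form $h(v,v)$ is diagonal with entries $h_j$ and $(4-x^2)h_j$. It is indefinite at almost all real $x$. By a theorem of Witt \cite{Witt}, a quadratic form over $\R(x)$ of dimension at least three with this property is isotropic.
\end{proof}

A \emph{lattice} is a finitely generated $R$-submodule $\Gamma$ that spans $E$. Its dual is $\Gamma^\#=\{v:h(\Gamma,v)\subset R\}$. If $\Gamma^\#\subset\Gamma$, then $h$ makes $\Gamma/\Gamma^\#$ a linking form. The following is a variant of the theorem of Borodzik and Friedl \cite{BF} on presentations of real linking forms.

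\begin{lem}\label{lem:lattice}
A linking form $F$ is isometric to $\Gamma/\Gamma^\#$ for some lattice $\Gamma\supset\Gamma^\#$ in $E$ if and only if the following hold. For $\lambda\notin\U$, we have $d_1(F,\lambda)\le\dim E$. For each $\lambda\in\U$, there are integers $\rho^\pm\ge0$ such that, for all small $t\neq0$,
\[
n_\eps\big(E(\lambda e^{it})\big)=\rho^\eps+y_2^\eps(F,\lambda)+y_1^{\eps\sgn t}(F,\lambda).
\]
\end{lem}

\begin{proof}
The first condition is necessary because $\Gamma$ is free of rank $\dim E$. For the second, diagonalize $\Gamma$ over $\C[[t]]$ as $\diag(\eps_jt^{-k_j})$, and let $\rho^\pm$ count the entries $\pm1$.

Conversely, the conditions provide at each place an $\cO$-lattice of rank $\dim E$ which presents the corresponding part of $F$. On $\U$ it has the same signatures as $E$, both for $t>0$ and for $t<0$. The rank and these signatures classify Hermitian spaces over the total ring of fractions of $\cO$. Indeed, over $\C((t))$ the diagonal entries modulo norms are $\pm1$ and $\pm t$, and $\diag(1,-1)\cong\diag(t,-t)$. Over $\R((it))$ they are $\pm1$. Off $\U$ every diagonal entry is a norm. So the local lattices can be placed in the completions of $E$. Any lattice in $E$ is self-dual at almost all places. We obtain $\Gamma$ by changing one, at finitely many places, into the local lattices just constructed.
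\end{proof}

\section{The range of the product formula}\label{sec:range}

We begin with two results on an orthogonal sum $X=X_1\oplus X_2\oplus X_3$ of linking forms. For an irreducible $p\in R$, put $S_k=p^{k-1}X\cap\Ker p$. Its dimension over $R/(p)$ is $d_k(X,\lambda)$, where $p(\lambda)=0$.

\begin{lem}\label{lem:general}
Let $\cL\subset X$ be a submodule such that
\[
\dim(\cL\cap S_k)+\dim(X_i\cap S_k)\le\dim S_k\qquad\text{for all }p,k,i.
\]
Then some isometry of $X$ carries $\cL$ to a submodule that meets each $X_i$ trivially.
\end{lem}

\begin{proof}
The isometries form a Lie group which preserves the $S_k$. Its Lie algebra consists of the skew-adjoint endomorphisms of $X$. Move $\cL$ so as to maximize the sum of the ranks of the maps
\[
\cL\cap S_1\longrightarrow S_1/\big((X_i\cap S_1)+S_k\big),
\]
taken over all $p$, all $i$ and $k\le\dim X+1$. By lower semicontinuity, none of these ranks changes under isometries close to the identity.

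Fix $p$ and $i$, and put $\Sigma=\cL\cap S_1$ and $Y=X_i\cap S_1$. Let $k$ be minimal with $S_k\subset\Sigma+Y$. We claim that
\begin{equation}\label{eq:claim}
Y\cap(\Sigma+S_k)\subset S_k.
\end{equation}
Otherwise there is $x=u+s\in Y$, with $u\in\Sigma$ and $s\in S_k$, which lies in $S_j\setminus S_{j+1}$ for some $j<k$. Then $x=p^{j-1}e$, where $e$ generates a direct summand $R/(p^j)$ of the module $X_i$. So for any $v\in S_j\cap X_i^\perp$ there is a homomorphism $\phi:X_i\to X_i^\perp$ with $\phi x=v$. Extend $\phi$ by zero on $X_i^\perp$. The endomorphism $\xi=\phi-\phi^*$ is skew-adjoint, and $\xi x=v$.

The map $\Sigma\to S_1/(Y+S_k)$ induced by $e^{\tau\xi}$ has constant rank for small $\tau$. Its derivative at $0$ therefore sends its kernel into its image, which gives $\xi u\in\Sigma+Y+S_k$. Since $\xi s\in S_k$, we get $v\in\Sigma+Y$. Thus $S_j\subset\Sigma+Y$, contrary to the choice of $k$.

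By \eqref{eq:claim}, we have $\Sigma\cap Y\subset S_k$ and $S_k=(\Sigma\cap S_k)+(Y\cap S_k)$. The hypothesis forces this sum to be direct, so $\Sigma\cap Y=0$. As this holds for all $p$, we conclude that $\cL\cap X_i=0$.
\end{proof}

Taking orthogonal complements shows that a Lagrangian projects onto $X_i$ if and only if it meets $X_i$ trivially. We call it \emph{transversal} if this holds for $i=1,2,3$.

\begin{prop}\label{prop:lagr}
Assume that $y_1^+(X,\lambda)=y_1^-(X,\lambda)$ for all $\lambda\in\U$. Then $X$ has a transversal Lagrangian if and only if, for all $i,k,\eps,\eta$,
\begin{align*}
d_k(X_i,\lambda)&\le y_k^\eps(X,\lambda)+y_{k+1}^\eta(X,\lambda)&&(\lambda\in\U),\\
2d_k(X_i,\lambda)&\le d_k(X,\lambda)&&(\lambda\notin\U).
\end{align*}
\end{prop}

\begin{proof}
Let $\cL$ be a transversal Lagrangian. It maps onto $X_i$ and embeds in $X/X_i$. Since $d_k$ does not increase on passing to submodules or quotients, the second inequality follows.

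For $\lambda\in\U$, the generators of the blocks of size at least $k$ form a basis of $X_\lambda/(tX_\lambda+\Ker t^{k-1})$. The image $Z$ of $\cL_\lambda$ in this space has dimension at least $d_k(X_i,\lambda)$. Lift a basis of $Z$ to $\cL_\lambda$, and represent the lifts by coordinate vectors over $\C[[t]]$. Suppose that $\dim Z>y_k^\eps+y_{k+1}^\eta$. Then some $\C[[t]]$-linear combination $v=(v_j)$, with coefficients not all divisible by $t$, has zero coordinates on the blocks counted by $y_k^\eps+y_{k+1}^\eta$. Its class in $Z$ is nonzero, so it has a unit coordinate on another block of size at least $k$.

For one of the two orderings of $\R((t))$, the values $\eps_jt^{-k_j}$ have the same sign on all these other blocks of size at least $k$. Their contribution to $\langle v,v\rangle=\sum_j\bar v_jv_j\eps_jt^{-k_j}$ thus has a pole of order at least $k$. The smaller blocks cannot cancel it. This contradicts the isotropy of $\cL$, and proves the first inequality.

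For the converse we construct a Lagrangian $\cL$ place by place. Let $\lambda\in\U$. Among the blocks whose size has a given parity, match the $j$-th largest positive one with the $j$-th largest negative one. A matched pair with generators $e,f$ and sizes $a\ge b$ has the cyclic Lagrangian generated by $(it)^{(a-b)/2}e+f$. For an odd pair at $\lambda=\pm1$, use instead one of its two isotropic summands. By assumption every unmatched block has even size $a$, and there we use $(it)^{a/2}e$. Each pair or unmatched block contributes at most one to the dimension of $\cL\cap S_k$ over $R/(p)$, and contributes nothing unless it contains a block of size at least $k$. Hence
\[
\dim(\cL\cap S_k)\le\max_{\eps,\eta}(y_k^\eps+y_{k+1}^\eta)=d_k(X,\lambda)-\min_{\eps,\eta}(y_k^\eps+y_{k+1}^\eta).
\]
Off $\U$, order the cyclic summands of $Y$ by decreasing size. Take those in odd positions, together with the duals of those in even positions. Then $\dim(\cL\cap S_k)\le\lceil d_k(X,\lambda)/2\rceil$. In both cases the assumed inequalities give the hypothesis of Lemma~\ref{lem:general}, which concludes the proof.
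\end{proof}

Next we extend lattices to vector bundles on $\mathbb P^1_\R$. Recall that such a bundle is a sum of line bundles $\cO(l_j)$, and has Euler characteristic $\chi=\sum(l_j+1)$. Let $(E,h)$ have dimension $r$, and let $\cO_0,\cO_\infty\subset K$ be the local rings at $0$ and $\infty$. To an $\cO_\infty$-lattice $\cM\subset E$ we associate the $\cO_0$-lattice
\[
\cM'=\{v\in E:h(\cM,v)\subset z\cO_0\}.
\]
A lattice $\Lambda$ then extends to a bundle $\Lambda_\cM$, with $H^0(\Lambda_\cM)=\Lambda\cap\cM\cap\cM'$. If $v,v'\in\cM\cap\cM'$, then $h(v,v')$ vanishes at $0$, and also at $\infty$ by Hermitian symmetry. The form $h$ identifies $(\Lambda^\#)_\cM$ with the dual of $\Lambda_\cM$, pulled back by $z\mapsto z^{-1}$ and twisted by $-[0]-[\infty]$. So if $\Lambda_\cM$ has degrees $l_j$, then $(\Lambda^\#)_\cM$ has degrees $-2-l_j$.

\begin{lem}\label{lem:bundle}
Let $\Gamma^\#\subset\Lambda\subset\Gamma$ be lattices with $\dim_\R\Gamma/\Lambda=\dim_\R\Lambda/\Gamma^\#=m$. There is $\cM$ such that $H^0(\Lambda_\cM)=0$ and $\dim H^0(\Gamma_\cM)=m$. If $m\ge r$, one can also require that $H^0(\Gamma_\cM)$ span $E$.
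\end{lem}

\begin{proof}
By duality, the bundles of $\Gamma$ and $\Gamma^\#$ have opposite Euler characteristics. Hence those of $\Gamma,\Lambda,\Gamma^\#$ have characteristics $m,0,-m$. Put $\mathcal P=\Lambda_\cM$, and let $\mathcal Q$ be $(\Gamma^\#)_\cM$ twisted by $[\infty]$, so that $\chi(\mathcal Q)=r-m$. If $H^0(\mathcal P)=0$, then $H^1$ vanishes for $\mathcal P$ and hence for $\Gamma_\cM$, which gives $\dim H^0(\Gamma_\cM)=m$. If $H^0(\mathcal Q)=0$, then all degrees of $\Gamma_\cM$ are nonnegative, so its sections span $E$.

The pairing $\beta(v,v')=h(v,v')(0)$ between $z\cM/\cM$ and $\cM'/z\cM'$ is perfect. For $v\in z\cM\setminus\cM$, replacing $\cM$ by $\cM+\R v$ replaces $\cM'$ by $\{v'\in\cM':\beta(v,v')=0\}$. Suppose that one of the bundles $\mathcal P,\mathcal Q$ has $\chi\le0$ and $H^0\ne0$. It then has a summand of degree at most $-2$ and a summand of nonnegative degree. Enlarging the stalk at $\infty$ creates no section if the new direction has a nonzero component along the first summand. Shrinking the stalk at $0$ destroys a section if the hyperplane does not contain the fiber of the second. Thus $\dim H^0$ drops for all $v$ outside two proper subspaces of $z\cM/\cM$. By repeating this step we achieve $H^0(\mathcal P)=0$, that is, $\mathcal P\cong\cO(-1)^r$.

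Now let $m\ge r$. Among all such $\cM$, choose one that minimizes $\dim H^0(\mathcal Q)$, and suppose that $0\ne s\in H^0(\mathcal Q)$. The space $Z=\Lambda\cap z\cM\cap\cM'$ contains $s$. It is the space of sections of a trivial bundle, so it maps isomorphically onto $z\cM/\cM$ and onto $\cM'/z\cM'$. Hence $\beta$ is a nondegenerate bilinear form on $Z$. For $v\in Z$, the function $h(s,v)$ lies in $R$ and is regular at $0$ and $\infty$. It is therefore constant, and $\beta(s,v)=\beta(v,s)$. This shows that $\beta$ is not alternating, so $\beta(v,v)\ne0$ for generic $v\in Z$.

Modify $\cM$ by such a generic $v$. Every section of the new $\mathcal P$ is a real multiple of $v$, and $v$ violates the new condition at $0$. So $H^0(\mathcal P)$ remains zero while $\dim H^0(\mathcal Q)$ drops, a contradiction.
\end{proof}

We return to the paths $\Phi$ and $\Psi$. Put $X_1=X_A$ and $X_2=-X_{B^{-1}}$. The pairing of $X_2$ is given by $M_B(z^{-1})$, which on $\U$ is the entrywise complex conjugate of $M_B(z)$. So $X_2$ has the same signed blocks as $X_B$. Fix numbers $c,\nu$ with
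\begin{equation}\label{eq:cnu}
\nu\in\{0,\dots,2n\},\qquad c+\tfrac12\nu\in\Z,\qquad\text{and put }r=2n-\nu.
\end{equation}
Every element of $\cR(\Phi,\Psi)$ is such a pair. Call a Hermitian space $E$ \emph{admissible} if $\dim E=r$ and $\sign E(\lambda)=2(c-\sigma(\lambda))$ for almost all $\lambda\in\U$.

\begin{prop}\label{prop:glue}
The pair $(c,\nu)$ belongs to $\cR(\Phi,\Psi)$ if and only if some admissible space contains a lattice $\Gamma\supset\Gamma^\#$ such that, with $F=\Gamma/\Gamma^\#$:
\begin{enumerate}
\item[(i)] $X_1\oplus X_2\oplus(-F)$ has a transversal Lagrangian;
\item[(ii)] $\dim_\R F\ge2r$.
\end{enumerate}
If only \textup{(i)} is assumed, then $\rank(AgBg^{-1}-\Id)\le r$ for some $g\in\Spl$.
\end{prop}

\begin{proof}
Suppose that $(c,\nu)$ is attained. After conjugating $\Psi$, we may take $g=\Id$. By Proposition~\ref{prop:twist}, the space $E=K^{2n}/\Ker H$, with the form $h$ induced by $H$, is admissible. Let $\Gamma,\Gamma_1,\Gamma_2$ be the images in $E$ of $R^{2n}$, $(z-A)R^{2n}$ and $(z-B^{-1})R^{2n}$. By \eqref{eq:factor},
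\[
(z^{-1}-A^T)H(z)(z-B^{-1})=-JA^{-1}(A-B^{-1}),
\]
which is a constant matrix of rank $r$. Hence $\Gamma_1^\#=\Gamma_2$, and $\Gamma^\#\subset\Gamma_1^\#\subset\Gamma$.

Let $q:R^{2n}\to X_1\oplus X_2$ be the $R$-linear extension of $v\mapsto(v,v)$, and let $W$ be its image. Then $h(f,f')\equiv\langle qf,qf'\rangle$ modulo $R$. So the class $[f]\in F$ vanishes exactly when $qf\in W^\perp$. The submodule
\[
\cL=\{(qf,[f]):f\in R^{2n}\}\subset X_1\oplus X_2\oplus(-F)
\]
is isotropic, is isomorphic to $W$, and projects onto each summand.

If $(v_1,v_2)\in W^\perp$, then $M_A(z)v_1+M_B(z^{-1})v_2$ lies in $R^{2n}$. It takes the opposite values $\pm\frac12J(v_1-v_2)$ at $\infty$ and $0$, so it is zero. Thus $v_1=v_2\in\Ker H$. It follows that $W^\perp\subset W$, and that $e=\dim W^\perp$ is at most $\nu$. Therefore $\dim F=4n-2e\ge2r$. Also $\dim\cL=4n-e$, so $\cL$ is a Lagrangian.

Conversely, let $\cL$ be as in (i), and write $\dim F=2m$, so that $\dim\cL=2n+m$. The kernel of $\cL\to X_1$ has dimension $m$ and projects injectively to $F$. Let $\Lambda\subset\Gamma$ be the preimage of its image, and choose $\cM$ by Lemma~\ref{lem:bundle}. The real vector space
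\[
V=\big\{(v_1,v_2,\gamma):\gamma\in H^0(\Gamma_\cM),\ (v_1,v_2,[\gamma])\in\cL\big\}
\]
maps onto $H^0(\Gamma_\cM)$ with kernel of dimension $2n-m$. So $\dim V=2n$. If $v_1=0$, then $\gamma\in H^0(\Lambda_\cM)=0$, and then $v_2=0$ by transversality. Hence the coordinate $v_1$ identifies $V$ with $\R^{2n}$.

For two elements of $V$, the isotropy of $\cL$ shows that
\[
v_1^TM_A(z)v_1'+v_2^TM_B(z^{-1})v_2'-h(\gamma,\gamma')
\]
lies in $R$. Its values at $\infty$ and $0$ are $\pm\frac12(v_1^TJv_1'-v_2^TJv_2')$, so it vanishes identically. In particular $v_2=g^{-1}v_1$ for some $g\in\Spl$, and the identity becomes
\[
v_1^T\big(M_A(z)+M_{gBg^{-1}}(z^{-1})\big)v_1'=h(\gamma,\gamma').
\]
The form on the left is thus a pull-back of $h$, and has rank at most $r$. Under (ii), the vectors $\gamma$ span $E$, so the rank is exactly $r$ and the signatures are those of $E$. Proposition~\ref{prop:twist} concludes the proof.
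\end{proof}

We can now state the main result. Let $a_k$ and $b_k$ be the numbers of Jordan blocks of size at least $k$ of $A$ and $B$ at $\lambda$, and put $m_k=\min(a_k,b_k)$. We usually omit the argument $\lambda$. For $\lambda\in\U$, let
\[
N_k^\eps=N_k^\eps(X_A,\lambda)+N_k^\eps(X_B,\lambda),
\]
and define, for $k\ge1$,
\begin{gather*}
w_1^\eps=0,\qquad w_2^\eps=\tfrac12(a_1+b_1-r)-\eps\big(c-\sigma(\lambda)\big),\qquad w_{k+2}^\eps=w_k^\eps-N_k^\eps,\\
D_k^{\eps,\eta}=\big[w_k^\eps+w_{k+1}^\eta\big]_+,\qquad
\delta(\lambda)=\sup_{\eps_1,\eps_2,\ldots}\ \sum_{k\ge1}D_k^{\eps_k,-\eps_{k+1}}.
\end{gather*}
The $w_k^\eps$ are integers, by Lemma~\ref{lem:jump}.

\begin{teo}\label{thm:main}
Let $\Phi,\Psi$ be arbitrary paths in $\Spl$, and let $c,\nu,r$ be as in \eqref{eq:cnu}. There is $g\in\Spl$ such that $\Phi\cdot g\Psi g^{-1}$ has Conley--Zehnder index $c$ and nullity $\nu$ if and only if:
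\begin{enumerate}
\item[(a)] $D_k^{\eps,\eta}(\lambda)\le m_k(\lambda)$ for all $\lambda\in\U$, all $k\ge1$ and all signs $\eps,\eta$;
\item[(b)] $|a_k(\lambda)-b_k(\lambda)|\le r$ for all $\lambda\notin\U$ and all $k\ge1$;
\item[(c)] $\sum_{\lambda\in\U}\delta(\lambda)\le\nu$.
\end{enumerate}
Conditions \textup{(a)} and \textup{(b)} alone imply that some such product has nullity at least $\nu$.
\end{teo}

Under (a), only common eigenvalues of $A$ and $B$, and only $k\le2n$, contribute to (c).

\begin{proof}
We divide the proof into three steps.

\smallskip\noindent\textbf{(I)} \emph{Numerical form of Proposition~\ref{prop:glue}.}
Let $E$ be admissible and let $F$ be a linking form. For $\lambda\in\U$, put
\[
y_k^\eps=y_k^\eps(X_1\oplus X_2,\lambda),\qquad x_k^\eps=y_k^\eps-y_k^\eps(F,\lambda).
\]
By Lemma~\ref{lem:jump}, we have $n_\eps(E(\lambda e^{it}))=y_2^\eps+y_1^{\eps\sgn t}-w_2^\eps$ for small $t\ne0$. So the condition of Lemma~\ref{lem:lattice} at $\lambda$ is
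\begin{equation}\label{eq:x1}
x_1^+=x_1^-,\qquad x_1^\eps+x_2^\eta\ge w_2^\eta.
\end{equation}
The equality here is the assumption of Proposition~\ref{prop:lagr} for $X=X_1\oplus X_2\oplus(-F)$. Since $y_k^\eps(X,\lambda)=y_k^\eps+y_k^{-\eps}(F,\lambda)$, we have
\[
y_k^\eps(X,\lambda)+y_{k+1}^\eta(X,\lambda)=d_k(F,\lambda)+x_k^\eps+x_{k+1}^\eta=a_k+b_k-x_k^{-\eps}-x_{k+1}^{-\eta}.
\]
The inequalities of that proposition on $\U$ therefore read
\begin{equation}\label{eq:x2}
0\le x_k^\eps+x_{k+1}^\eta\le m_k.
\end{equation}
Off $\U$, the conditions of Lemma~\ref{lem:lattice} and Proposition~\ref{prop:lagr} together read
\begin{equation}\label{eq:off}
|a_k-b_k|\le d_k(F,\lambda)\le\min(a_k+b_k,r).
\end{equation}
Thus $(c,\nu)$ is attained if and only if there is an admissible space, and there is $F$ with $\dim F\ge2r$ satisfying \eqref{eq:x1}--\eqref{eq:off}.

A finitely supported family of integers $x_k^\eps$ comes from a linking form at the place of $\lambda$ if and only if
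\begin{equation}\label{eq:x3}
x_k^\eps-x_{k+2}^\eps\le N_k^\eps
\end{equation}
and, when $\lambda=\pm1$, also $x_k^+=x_k^-$ for odd $k$. Finally, if $x_1^+=x_1^-$, then for every sequence of signs $(\eps_k)$,
\begin{equation}\label{eq:dim}
\tfrac12\big(\dim(X_1\oplus X_2)_\lambda-\dim F_\lambda\big)=x_1^++\sum_{k\ge2}(x_k^++x_k^-)=\sum_{k\ge1}\big(x_k^{\eps_k}+x_{k+1}^{-\eps_{k+1}}\big).
\end{equation}

\smallskip\noindent\textbf{(II)} \emph{Necessity.}
By \eqref{eq:x3}, we have $x_{k+2}^\eps-w_{k+2}^\eps\ge x_k^\eps-w_k^\eps$. Together with \eqref{eq:x1}, this gives $x_k^\eps+x_{k+1}^\eta\ge w_k^\eps+w_{k+1}^\eta$ for all $k$. Hence, by \eqref{eq:x2},
\[
D_k^{\eps,\eta}\le x_k^\eps+x_{k+1}^\eta\le m_k,
\]
which proves (a). Condition (b) follows from \eqref{eq:off}. The quantity \eqref{eq:dim} is at least $\delta(\lambda)$, while off $\U$ we have $\dim F_\lambda\le\dim(X_1\oplus X_2)_\lambda$. So $2\sum\delta(\lambda)\le4n-\dim F\le2\nu$, which is (c).

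\smallskip\noindent\textbf{(III)} \emph{Sufficiency.}
Assume (a) and (b). We first construct an admissible space. Add one-dimensional forms $\pm1$ to $K^{2n}/\Ker H$, so as to obtain a space with signature function $2(c-\sigma)$ and dimension at least $r$. This dimension is congruent to $r$ modulo $2$, because $\sigma(\lambda)\in\Z$ for almost all $\lambda$. Away from the eigenvalues, (a) gives $2|c-\sigma(\lambda)|\le r$. By Lemma~\ref{lem:witt} we can therefore remove hyperbolic planes until the dimension is $r$.

Next we construct $F$. Off $\U$, take $d_k(F,\lambda)=\min(a_k+b_k,r)$. Then \eqref{eq:off} follows from (b). At a place on $\U$, choose a representative $\lambda$. Put $x_k^\eps=0$ for $k>2n$, and define by descending induction
\begin{equation}\label{eq:rec}
x_k^\eps=\max_\eta\big(D_k^{\eps,\eta}-x_{k+1}^\eta\big).
\end{equation}
This equation also holds for $k>2n$, where $D_k^{\eps,\eta}=0$ by (a). If $\lambda$ is not an eigenvalue, all the $x_k^\eps$ vanish.

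Clearly $x_k^\eps+x_{k+1}^\eta\ge D_k^{\eps,\eta}$. Moreover $x_k^+=x_k^-$ whenever $w_k^+=w_k^-$. This applies to $k=1$, and to all odd $k$ if $\lambda=\pm1$. For every $\eta$ we have
\[
D_k^{\eps,\eta}\le D_{k+1}^{\eta,\eps}+N_k^\eps\le x_{k+1}^\eta+x_{k+2}^\eps+N_k^\eps,
\]
which proves \eqref{eq:x3}. So the $x_k^\eps$ define a linking form. It satisfies \eqref{eq:x1} and the lower bound in \eqref{eq:x2}.

For the upper bound, put $\Delta=x_{k+1}^\eta-x_{k+1}^{-\eta}$, so that
\[
x_k^\eps+x_{k+1}^\eta=\max\big(D_k^{\eps,\eta},\,D_k^{\eps,-\eta}+\Delta\big).
\]
By \eqref{eq:rec} and (a),
\[
\Delta\le\max_{\eta'}\big(D_{k+1}^{\eta,\eta'}-D_{k+1}^{-\eta,\eta'}\big)\le\min\Big(m_{k+1},\ \big[w_{k+1}^\eta-w_{k+1}^{-\eta}\big]_+\Big).
\]
If $D_k^{\eps,-\eta}=0$, the first bound gives $D_k^{\eps,-\eta}+\Delta\le m_{k+1}\le m_k$. Otherwise the second gives $D_k^{\eps,-\eta}+\Delta\le\max(D_k^{\eps,-\eta},D_k^{\eps,\eta})\le m_k$. This proves \eqref{eq:x2}. Condition (i) of Proposition~\ref{prop:glue} is now established, and with it the last assertion of the theorem.

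Finally assume (c). It remains to check that $\dim F\ge2r$. If $a_1+b_1\ge r$ at some $\lambda\notin\U$, then $F_\lambda$ and $F_{1/\lambda}$ both have dimension at least $r$, and we are done. Otherwise $\dim F_\lambda=\dim(X_1\oplus X_2)_\lambda$ everywhere off $\U$. On $\U$, choose $\eps_1$ arbitrarily, and choose $\eps_{k+1}$ so that $\eta=-\eps_{k+1}$ attains the maximum in \eqref{eq:rec} for $x_k^{\eps_k}$. Then \eqref{eq:dim} equals $\sum_kD_k^{\eps_k,-\eps_{k+1}}$, which is at most $\delta(\lambda)$. We also have $\delta(\bar\lambda)=\delta(\lambda)$, since conjugation only exchanges $w_k^+$ and $w_k^-$ for odd $k$. Therefore
\[
\dim F\ge4n-2\sum_{\lambda\in\U}\delta(\lambda)\ge4n-2\nu=2r.\qedhere
\]
\end{proof}

\begin{example}
Let $n=1$ and $\Psi=\Phi^{-1}$, so that $\sigma=0$. If $A$ is a nontrivial unipotent matrix, then $N_2^\pm=1$ at $\lambda=1$. Condition (c) becomes $|c|\le\nu/2$, and
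\[
\cR(\Phi,\Psi)=\{(0,0),(\tfrac12,1),(-\tfrac12,1),(0,2)\}.
\]
If $A\ne\pm\Id$ is a rotation, then $N_1^\pm=1$ at each of its two eigenvalues. Condition (c) becomes $\nu+2|c|\le\nu$, and $\cR(\Phi,\Psi)=\{(0,0),(0,2)\}$. So the set of nullities can have gaps.
\end{example}

\section{Optimal inequalities}\label{sec:ineq}

Denote the left and right ends of \eqref{eq:intro} by $c_-$ and $c_+$, and put $d(\lambda)=a_1(\lambda)+b_1(\lambda)$.

\begin{cor}\label{cor:optimal}
The indices of the nondegenerate products $\Phi\cdot g\Psi g^{-1}$ are exactly the integers $c$ with $c_-\le c\le c_+$. Such products exist if and only if $d(1)\le2n$ and $d(-1)\le2n$. In all cases,
\[
\max_{g}\mu_1^-(\Phi\cdot g\Psi g^{-1})=c_+,\qquad\min_{g}\mu_1^+(\Phi\cdot g\Psi g^{-1})=c_-.
\]
\end{cor}

\begin{proof}
Condition (c) implies $w_2^\pm(\lambda)\le\nu$ for all $\lambda$, that is,
\begin{equation}\label{eq:bounds}
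c-\tfrac12\nu\le c_+,\qquad c+\tfrac12\nu\ge c_-.
\end{equation}
Conversely, if $\nu=0$ and \eqref{eq:bounds} holds, then all the $D_k^{\eps,\eta}$ vanish, and (b) is automatic. This proves the first assertion.

For $\lambda\ne\lambda'$ in $\U$, add the jumps given by Lemma~\ref{lem:jump} along both arcs from $\lambda$ to $\lambda'$. The contributions of the odd blocks at the two ends cancel. So $2|\sigma(\lambda)-\sigma(\lambda')|$ is at most the number of even blocks at $\lambda$ and $\lambda'$, plus the number of blocks elsewhere. Since the sizes of all blocks add up to $4n$,
\begin{equation}\label{eq:osc}
2|\sigma(\lambda)-\sigma(\lambda')|\le4n-d(\lambda)-d(\lambda').
\end{equation}
If $d\le2n$ on $\U$, the intervals with center $\sigma(\lambda)$ and radius $n-d(\lambda)/2$ are nonempty and meet pairwise. Their intersection $[c_-,c_+]$ is then nonempty, and both bounds in \eqref{eq:bounds} are attained.

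Otherwise $d(\lambda_0)>2n$ for some $\lambda_0$. This forces $\lambda_0=\pm1$ and $c_->c_+$. Take $c=\sigma(\lambda_0)$ and $\nu=d(\lambda_0)-2n$. At $\lambda_0$ we have $w_2^\pm=\nu\le m_1$. There are at least $2d(\lambda_0)-4n=2\nu$ blocks of size one, half of each sign. So $w_3^\pm\le-\nu$, and $D_k^{\eps,\eta}=0$ for $k\ge2$. At every other point of $\U$, \eqref{eq:osc} gives $w_2^\pm\le0$. Off $\U$ we have $a_k+b_k\le4n-d(\lambda_0)=r$. By Theorem~\ref{thm:main} the pair $(c,\nu)$ is attained. Since $w_2^\pm(\lambda_0)=\nu$, it gives equality in both bounds.
\end{proof}

We can also compute the largest nullity of a product. Equivalently, we compute the rank distance between the conjugacy classes of $A$ and $B^{-1}$. Put
\begin{align*}
\kappa^\eps(\lambda)&=\min_{k\ge1,\ \eta}\Big(m_k+\sum_{j<k,\ j\text{ even}}N_j^\eps+\sum_{j<k,\ j\text{ odd}}N_j^\eta\Big),\\
\vartheta^\eps&=\max_{\lambda\in\U}\big(\tfrac12d(\lambda)+\eps\sigma(\lambda)-\kappa^\eps(\lambda)\big).
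\end{align*}

\begin{cor}\label{cor:rank}
For all $A,B\in\Spl$, and any paths $\Phi,\Psi$ ending at them,
\[
\min_{g\in\Spl}\rank(A-gB^{-1}g^{-1})=\max\Big\{\vartheta^++\vartheta^-,\ \max_{\lambda\notin\U,\ k\ge1}|a_k(\lambda)-b_k(\lambda)|\Big\}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, the minimum is the least $r$ for which (a) and (b) hold with some $c$. Condition (a) says that $w_2^\eps\le\kappa^\eps$ on $\U$, that is, $r/2+\eps c\ge\vartheta^\eps$ for both signs. The $\vartheta^\eps$ are integers, and $r/2\pm c$ can be any two integers with sum $r$. So (a) can be met exactly when $r\ge\vartheta^++\vartheta^-$.
\end{proof}

\begin{rem}
We do not treat products of three or more factors, and the obvious analogue of Corollary~\ref{cor:optimal} fails for them. For three conjugates of a path $\Phi$, it would predict that the largest value of $\mu_1^-$ is
\[
2n+\min_{\lambda_1\lambda_2\lambda_3=1}\ \sum_j\mu^-_{\lambda_j}(\Phi).
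\]
Take $n=2$ and $\Phi(\tau)=e^{\pi\tau J/2}\oplus e^{-\pi\tau J/2}$. Then $\mu_\lambda^-(\Phi)$ is $-1$ at $\pm i$ and $0$ elsewhere, so the prediction is $2$. In the universal cover, all conjugates $\phi_j$ of $\Phi$ have the same square, which is central of order two. Hence $(\phi_1\phi_2)^{-1}=\phi_2\phi_1$ is conjugate to $\phi_1\phi_2$, and $\mu_\lambda(\phi_1\phi_2)=0$ for all $\lambda$. Corollary~\ref{cor:optimal}, with $\lambda=i$, now gives $\mu_1^-(\phi_1\phi_2\phi_3)\le1$.
\end{rem}

\section{Sums of quadratic Hamiltonians}\label{sec:quad}

A classical criterion decides, by comparing symplectic eigenvalues, whether a linear symplectic map can send one ellipsoid into the interior of another. It is the case $S>0>T$ of the last assertion below, which holds for arbitrary quadratic forms.

\begin{prop}
For any real symmetric matrices $S,T$ of order $2n$,
\[
\max_{g\in\Spl}n_+(S+g^TTg)=\min\Big\{2n,\ \min_{s\in\R}\big(n_+(S+isJ)+n_+(T+isJ)\big)\Big\}.
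\]
In particular, $S+g^TTg$ is positive definite for some $g\in\Spl$ if and only if $n_+(S+isJ)+n_+(T+isJ)\ge2n$ for all real $s$.
\end{prop}

\begin{proof}
After multiplying $S$ and $T$ by a small positive number, we may assume that $JS$ and $JT$ have no real eigenvalue of modulus at least one. For any symmetric $Q$ with this property, put
\[
\Phi_Q(\tau)=(\Id+\tau JQ)(\Id-\tau JQ)^{-1}.
\]
This path never has the eigenvalue $-1$, so $\mu_{-1}^\pm(\Phi_Q)=0$. Its endpoint $P$ satisfies $M_P(-1)=Q/2$. For two such matrices, Proposition~\ref{prop:twist} at $\lambda=-1$ therefore gives
\begin{equation}\label{eq:quad}
n+\mu_1^-(\Phi_Q\cdot\Phi_{Q'})=n_+(Q+Q').
\end{equation}
We apply this in the real space $\C^{2n}$, with $Q'=isJ$, $s=\tan(\theta/2)$ and $|\theta|<\pi$. The path $\Phi_{Q'}$ is a reparametrization of $e^{-i\theta\tau}$. After dividing by two, we find $n+\mu^-_{e^{i\theta}}(\Phi_Q)=n_+(Q+isJ)$. Since $\Phi_{g^TTg}=g^{-1}\Phi_Tg$, the result follows from \eqref{eq:quad} and Corollary~\ref{cor:optimal}. The point $\lambda=-1$ contributes the term $2n$.
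\end{proof}

\end{document}
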